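# A short proof of the Keller–Yang theorem on abelian quotients and orbit sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Yang proved that a finite group $G$ acting faithfully and completely reducibly on a finite module has an orbit of size at least $|G:G'|$. We give a short proof that assumes neither the solvable case nor the Aschbacher–Guralnick bounds. It uses no Fitting subgroups, Zsigmondy primes or computer calculations. The classification of finite simple groups enters in one lemma, where a single construction handles all groups of Lie type.

## 1. Introduction

Groups and modules are finite, apart from the algebraic groups and real vector spaces in Section 4. Write $a(G)=|G:G'|$. A module is *completely reducible, possibly of mixed characteristic,* if it is a direct sum of irreducible modules over finite fields whose characteristics may differ. Restriction of scalars preserves complete reducibility, so we may take these fields to be prime fields.

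**Theorem 1** (Keller–Yang [KY2]). *Let $V$ be a faithful completely reducible $G$-module, possibly of mixed characteristic. Then $G$ has an orbit on $V$ of size at least $a(G)$.*

### Previous work

Aschbacher and Guralnick [AG] proved that $a(G)<|V|$ if $V\ne0$ is a faithful module of characteristic $p$ and $O_p(G)=1$. Keller and Yang proved Theorem 1 for solvable groups in [KY1], and in general in [KY2]. Later work treats the case of equality and groups of odd order; see [Ke], which uses Theorem 1 as an input. I know of no proof of the full theorem other than that of [KY2]. It rests on four ingredients:

1. the solvable case [KY1];
2. the bounds of [AG] for linear groups and for permutation groups;
3. an analysis of the generalized Fitting subgroup, including the inequality $a(G)\le a(F(G))$ when $F^*(G)=F(G)$;
4. a family-by-family study of the simple groups, using Zsigmondy's theorem, two refinements of it, more than seventy tabulated exceptional cases, and GAP.

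### What is new

The contribution of this paper is a proof that needs none of these four ingredients. It has two steps.

**Proposition 2.** *If $G$ is nilpotent of class at most $2$ and $V$ is a faithful irreducible $G$-module, then some vector has a stabilizer of order at most $|G'|$.*

**Proposition 3.** *Let $p$ be a prime, and suppose that $G$ is not nilpotent of class at most $2$. Then there are subgroups $N\le H<G$ such that $N\trianglelefteq G$, $p\nmid |H:N|$ and $a(H)\ge a(G)$.*

Class two is described in [KY2] as the hardest part of the solvable case. We settle it by writing down a vector. For Proposition 3 we pass to a minimal quotient that is not of class at most two, so only one chief factor has to be examined. For simple groups of Lie type, an average over maximal tori replaces the search for large prime divisors. The proof still depends on the classification, but only through Lemma 4.

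Several ideas are borrowed. The reduction to irreducible modules and identity (1) below appear in [KY1]. From [KY2] come the idea of passing to a subgroup with at least as large an abelianization, the general form of the conditions in Lemma 4, and the use of a centralizer in Lemma 5. Case 1 in Section 3 is Thompson's argument [Th]; see [Sa] for its extension to arbitrary finite groups, with no condition at $p$. The Weyl group calculation in Lemma 4 is classical. All these arguments are given in full.

## 2. Groups of class two

*Proof of Proposition 2.* By Schur's lemma, the subring $k$ of $\operatorname{End}(V)$ generated by $Z(G)$ is a finite integral domain, hence a field. The group $G$ acts $k$-linearly, and $G'\le Z(G)\le k^\times$. Fix $v\ne0$ and let $H=G_v$ be its stabilizer. Then $H\cap Z(G)=1$.

For $g\in G$ define
$$\chi_g:H\to G',\qquad \chi_g(h)=h^{-1}g^{-1}hg .$$
Since commutators are central, each $\chi_g$ is a homomorphism and $\chi_{gg'}=\chi_g\chi_{g'}$. Thus $\Lambda=\{\chi_g:g\in G\}$ is a group of characters $H\to k^\times$. Their kernels intersect in $H\cap Z(G)=1$.

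If $|\Lambda|\le2$, then some member of $\Lambda$ is injective, and so $|H|\le|G'|$.

Suppose that $|\Lambda|\ge3$. We construct a vector with trivial stabilizer. For $\lambda\in\Lambda$ put
$$V_\lambda=\{u\in V: hu=\lambda(h)u\text{ for all }h\in H\}.$$
The sum of these eigenspaces is direct. From $hg=gh\chi_g(h)$ we get $gV_\lambda=V_{\lambda\chi_g}$. Since $v\in V_1$, every $V_\lambda$ is nonzero. Choose $0\neq v_\lambda\in V_\lambda$ with $v_1=v$, fix $\mu\ne1$ in $\Lambda$, and set
$$w=\sum_{\lambda\ne\mu}v_\lambda .$$

Suppose that $gw=w$. The only zero component of $w$ has index $\mu$, and the only zero component of $gw$ has index $\mu\chi_g$. Hence $\chi_g=1$, and $g$ fixes every $v_\lambda$ with $\lambda\neq\mu$. Taking $\lambda=1$ gives $g\in H$, and then $\lambda(g)=1$ for all $\lambda\ne\mu$. These characters make up more than half of $\Lambda$, so they generate it. Thus $g$ lies in the kernel of every member of $\Lambda$, and $g=1$. ∎

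## 3. Reduction to class two

For $N\trianglelefteq G$ we have
$$a(G)=|G:G'N|\,|G'N:G'|=a(G/N)\,|N:N\cap G'|. \tag{1}$$
In particular $a(G)\le a(G/N)\,a(N)$. If $N\le H\le G$, then $N\cap H'\le N\cap G'$, so (1) also gives
$$a(H/N)\ge a(G/N)\ \Longrightarrow\ a(H)\ge a(G). \tag{2}$$

*Proof of Proposition 3.* Choose $N\trianglelefteq G$ maximal such that $Q=G/N$ is not nilpotent of class at most $2$. Then $R=[Q',Q]$ is nontrivial and lies in every nontrivial normal subgroup of $Q$. So $R$ is the unique minimal normal subgroup of $Q$. Moreover, $Q/R$ is nilpotent of class at most $2$, and $a(Q)=a(Q/R)$.

It suffices to find a proper subgroup $J<Q$ with $a(J)\ge a(Q)$ that is either normal or of order prime to $p$. Indeed, its preimage $H$ in $G$ satisfies $a(H)\ge a(G)$ by (2). If $J$ is a $p'$-group, then $N$ and $H$ are as required. If $J$ is normal, we replace $N$ by $H$.

**Case 1: $R$ is central.** Then $R$ has prime order. Put $J=C_Q(Q')$ and $Z=Q'\cap Z(Q)$. The subgroup $J$ is normal, and it is proper because $R\ne1$. Taking commutators embeds $Q/J$ in $\operatorname{Hom}(Q'/Z,R)$, so $|Q:J|\le|Q':Z|$. Since $[Q,J,J]=[J,Q,J]=1$, the three subgroups lemma gives $J'\le Z$. Therefore
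$$a(J)\ge |J|/|Z|\ge |Q|/|Q'|=a(Q).$$

**Case 2: $R$ is abelian and not central.** Then $Q$ is not nilpotent, so it has a non-normal maximal subgroup $L$. Since $Q/R$ is nilpotent, $R\not\le L$, and hence $Q=LR$. The subgroup $C_L(R)$ is normal in $LR=Q$ and does not contain $R$, so it is trivial. Thus $L\cong Q/R$, and $L$ acts faithfully and irreducibly on $R$. By Proposition 2, it has an orbit on $R$ of size at least $a(L)$. Hence
$$a(Q)=a(L)\le |R|=a(R),$$
and we take $J=R$.

**Case 3: $R$ is nonabelian.** Here we use Lemmas 4 and 5, which are proved independently in Section 4. Write $R=S^m$ with $S$ nonabelian simple. The normal subgroup $C_Q(R)$ does not contain $R$, so it is trivial. Thus $Q/R$ embeds in $\operatorname{Out}(S)\wr\operatorname{Sym}(m)$ as a nilpotent subgroup that is transitive on the $m$ coordinates.

Let $B<S$ be the $p'$-subgroup given by Lemma 4, and put $J=B^m<R$. Then
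$$a(Q)=a(Q/R)\le a(B)^m=a(J),$$
by Lemma 4 if $m=1$ and by Lemma 5 if $m>1$. ∎

*Proof of Theorem 1.* We use induction on $|G|$ and may assume that $G\ne1$. Write $V=V_1\oplus V_2$, where $V_1$ is irreducible and $K=C_G(V_1)\ne G$.

Suppose that $K\neq1$. The group $K$ acts faithfully on $V_2$, and completely reducibly by Clifford's theorem. By induction there are $v_i\in V_i$ with $|Gv_1|\ge a(G/K)$ and $|Kv_2|\ge a(K)$. Since $K\le G_{v_1}$,
$$|G(v_1+v_2)|=|Gv_1|\,|G_{v_1}v_2|\ge a(G/K)\,a(K)\ge a(G).$$

If $K=1$, we may replace $V$ by $V_1$. So assume that $V$ is irreducible, of characteristic $p$. If $G$ is nilpotent of class at most $2$, apply Proposition 2. Otherwise take $N\le H<G$ as in Proposition 3.

By Clifford's theorem, $V$ is completely reducible for $N$. Since $p\nmid|H:N|$, it is also completely reducible for $H$: as in Maschke's theorem, average an $N$-equivariant projection onto an $H$-submodule over the cosets of $N$. By induction, $H$ has an orbit of size at least $a(H)\ge a(G)$. This orbit lies in a $G$-orbit. ∎

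## 4. The two lemmas used in Case 3

**Lemma 4.** *Let $S$ be a nonabelian simple group and $p$ a prime. There is a $p'$-subgroup $B<S$ such that $b=a(B)$ satisfies*
$$b^2\ge2|\operatorname{Out}(S)|\qquad\text{and}\qquad b\ge a(K)\ \text{ for all }K\le\operatorname{Out}(S).$$

We first state the standard facts that we use. By the classification, either $|\operatorname{Out}(S)|\le2$ or $S=\mathbf G^F/Z(\mathbf G^F)$. Here $\mathbf G$ is a simple, simply connected algebraic group of rank $r$ in characteristic $\ell$, and $F$ is a Steinberg endomorphism. (We regard the alternating group of degree $6$ as $\mathrm{PSL}_2(9)$.)

Fix an $F$-stable maximal torus $\mathbf T$ in an $F$-stable Borel subgroup with unipotent radical $\mathbf U$. The Weyl group $W$ acts on the $r$-dimensional space $E=X(\mathbf T)\otimes\mathbb R$. The map $F$ acts on $E$ as $q\phi$, where $\phi$ has finite order and $q=\ell^f>1$. The number $f$ is an integer, except for the Suzuki and Ree groups, where $2f$ is an integer and $r$ is even. Put $d=|Z(\mathbf G^F)|$.

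**(A)** For each $w\in W$, the group $\mathbf G^F$ has a maximal torus of order $\det_E(q-\phi^{-1}w)$. This is an abelian $\ell'$-group. See [Ca, §3.3].

**(B)** The $\ell$-group $\mathbf U^F$ has an abelian quotient of order $q^r$; compare [Ca, §2.9]. To see this, factor out from $\mathbf U$ the connected, $F$-stable normal subgroup generated by the non-simple positive root groups. The quotient is the direct product of the $r$ simple root groups. An $F$-orbit of $j$ of these groups contributes $q^j$ fixed points. All fixed points lift to $\mathbf U^F$ by the Lang–Steinberg theorem.

**(C)** We have $|\operatorname{Out}(S)|=dfg$. Here $g=1$ for $A_1$, $g=6$ for untwisted $D_4$, $g=3$ for ${}^3D_4$, and $g\le2$ otherwise. Writing $\varepsilon=1$ for the untwisted type and $\varepsilon=-1$ for the twist of order two,
$$d=\begin{cases}\gcd(r+1,q-\varepsilon)&\text{for }A_r^\varepsilon,\\ \gcd(2,q-1)&\text{for }B_r,\ C_r,\ E_7,\\ \gcd(4,q^r-\varepsilon)&\text{for }D_r^\varepsilon\ (r\ge4),\\ \gcd(3,q-\varepsilon)&\text{for }E_6^\varepsilon,\\ 1&\text{otherwise.}\end{cases}$$
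The outer automorphism groups of $\mathrm{PSL}_3(4)$, $\mathrm{PSU}_4(3)$ and $\mathrm P\Omega_8^+(3)$ are nonabelian, of orders $12$, $8$ and $24$. See [GLS, Theorem 2.5.12] and [At].

*Proof of Lemma 4.* Both inequalities hold if $b\ge\max(2,|\operatorname{Out}(S)|)$, and $b\geq2$ forces $B\ne S$. So if $|\operatorname{Out}(S)|\le2$, any subgroup of prime order different from $p$ will do. Assume from now on that $S=\mathbf G^F/Z(\mathbf G^F)$.

**Step 1: there is a $p'$-subgroup $B$ with $b\ge q^r/d$.** By (1), factoring out a normal subgroup of order at most $d$ divides the order of the abelianization by at most $d$. So it suffices to find a $p'$-subgroup of $\mathbf G^F$ whose abelianization has order at least $q^r$.

If $p\ne\ell$, take $\mathbf U^F$, by (B). If $p=\ell$, take a largest torus in (A). This works because the average of their orders is $q^r$, as we now show.

Let $e_j$ be the projection $|W|^{-1}\sum_{w}w$ of $\bigwedge^jE$ onto its $W$-invariants. Expanding the characteristic polynomial gives
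$$\frac1{|W|}\sum_{w\in W}\det(q-\phi^{-1}w)=\sum_{j=0}^r(-1)^jq^{r-j}\operatorname{tr}\bigl(\phi^{-1}e_j\mid\textstyle\bigwedge^jE\bigr).$$
The term $j=0$ is $q^r$. For $j\ge1$, use a $W$-invariant inner product to view an invariant element of $\bigwedge^jE$ as an alternating form $\omega$. If $\alpha$ is a root and $x_2,\dots,x_j\in\alpha^\perp$, then invariance under the reflection in $\alpha$ forces $\omega(\alpha,x_2,\dots,x_j)=0$. Since $\omega$ is alternating, the same holds for all $x_2,\dots,x_j\in E$. The roots span $E$, so $\omega=0$. Thus $e_j=0$ for $j\ge1$, as required.

**Step 2: $q^r/d\ge|\operatorname{Out}(S)|$, except for the three groups named in (C).** Put $\rho=q^r/f$. We must show that $\rho\ge d^2g$.

If $d=1$, then $q^r\ge2^{rf}\ge2rf$ because $rf$ is a positive integer, and so $\rho\ge2r\ge g$. If $d>1$, then $f$ is an integer, $\ell\nmid d$, and $\rho=\ell^{rf}/f$ is nondecreasing in each of the integers $\ell,r,f$.

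- Let $d=2$, so that $q$ is odd. If $r=1$, then $g=1$ and $q\ge5$, so $\rho\ge\min(5,9/2)>4$. If $r\ge2$, then $g\le2$ and $\rho\ge9>8$.
- Let $d=3$, so that $g\le 2$, and $r=2$ or $r\ge5$. If $r\ge5$ or $q\ge5$, then $\rho\ge\min(32,25,64/3)>18$. This leaves $\mathrm{PSL}_3(4)$, since $\mathrm{PSU}_3(2)$ is not simple.
- Let $d=4$, so that $q$ is odd, $r\ge3$ and $g\le6$. If $r\ge5$ or $q\ge5$, then $\rho\ge125>96$. This leaves $\mathrm{PSU}_4(3)$ and $\mathrm P\Omega_8^+(3)$.
- Let $d\ge5$. The type is $A_r^\varepsilon$, so $g\le2$ and $r,q\ge d-1$. Since $q\ge2f$, we get $\rho\ge2q^{r-1}\ge2(d-1)^3>2d^2$.

For the three remaining groups, Step 1 gives $b\ge6,7,21$ respectively, since $b$ is an integer. In each case $b\ge4$ and $b\ge|\operatorname{Out}(S)|/2$, which gives the first inequality of the lemma. Since $\operatorname{Out}(S)$ is nonabelian, each of its subgroups $K$ has $a(K)\le|\operatorname{Out}(S)|/2$. This gives the second. ∎

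**Lemma 5.** *Let $A$ be a group and $b$ a positive integer with $b^2\ge2|A|$. Let $X\le A\wr\operatorname{Sym}(m)$ be nilpotent and transitive on the $m$ coordinates. Then $|X|\le b^{2m}/2$. If $m>1$, then also $a(X)\le b^m$.*

*Proof.* Note that $b\ge2$. We use induction on $m$; the case $m=1$ is the hypothesis.

Let $m>1$, and let $Y$ be a maximal subgroup of $X$ containing the stabilizer of a coordinate. Then $Y$ is normal of prime index $t$ and has $t$ orbits, each of length $s=m/t$. Restriction to these orbits gives $t$ homomorphisms $Y\to A\wr\operatorname{Sym}(s)$, whose kernels $K_1,\dots,K_t$ intersect trivially. By induction $|Y:K_i|\le b^{2s}/2$. Hence
$$|X|\le t\,(b^{2s}/2)^t\le b^{2m}/2 .$$

Choose $x\in X\setminus Y$. Conjugation by $x$ permutes the $K_i$ cyclically, so $C_Y(x)\cap K_1=1$. The conjugacy class of $x$ lies in $xX'$, so $a(X)\le|C_X(x)|$. Therefore
$$a(X)\le t\,|C_Y(x)|\le \tfrac t2\,b^{2s}\le b^{\,t-2+2s}\le b^{\,ts}=b^m,$$
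using $t/2\le2^{t-2}$ and $(t-2)(s-1)\ge0$. ∎

This completes the proof of Theorem 1.

## 5. Two remarks

**The Aschbacher–Guralnick bound for linear groups is now a consequence.** Suppose that $O_p(G)=1$. In Proposition 3 we have $O_p(H)\le O_p(N)\le O_p(G)=1$. Iterating gives a subgroup $T$ of class at most $2$ with $O_p(T)=1$ and $a(T)\ge a(G)$. Being nilpotent, $T$ is a $p'$-group. (A solvable $p'$-subgroup with $a(T)\ge a(G)$ is also constructed in [KY2, §5].) By Maschke's theorem and Theorem 1 applied to $T$, every faithful $G$-module $V$ of characteristic $p$ has a $G$-orbit of size at least $a(G)$, whether or not $V$ is completely reducible. In particular $a(G)<|V|$ if $V\ne0$.

**The solvable and coprime cases do not need Section 4.** If $G$ is solvable, Case 3 never occurs. If $\gcd(|G|,|V|)=1$, Proposition 3 is needed only when $p\nmid|G|$. In Case 3 we may then take $J$ to be any non-normal maximal subgroup of $Q$: it maps onto $Q/R$, so $a(J)\ge a(Q)$. In both cases the proof is elementary and independent of the classification.

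## References

[AG] M. Aschbacher and R. M. Guralnick, On abelian quotients of primitive groups, *Proc. Amer. Math. Soc.* 107 (1989), 89–95.

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.

[Ca] R. W. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[Ke] T. M. Keller, Abelian quotients and the largest orbit sizes of linear groups of odd order, arXiv:2610.08690 (2026).

[KY1] T. M. Keller and Y. Yang, Abelian quotients and orbit sizes of solvable linear groups, *Israel J. Math.* 211 (2016), 23–44.

[KY2] T. M. Keller and Y. Yang, Abelian quotients and orbit sizes of linear groups, *Sci. China Math.* 63 (2020); arXiv:1407.6436.

[Sa] L. Sabatini, Nilpotent subgroups of class 2 in finite groups, arXiv:2107.13506.

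[Th] J. G. Thompson, A replacement theorem for $p$-groups and a conjecture, *J. Algebra* 13 (1969), 149–151.
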